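\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bD{\mathbf D}
\def\bE{\mathbf E}\def\bF{\mathbf F}\def\bG{\mathbf G}\def\bH{\mathbf H}
\def\bI{\mathbf I}\def\bN{\mathbf N}\def\bP{\mathbf P}\def\bR{\mathbf R}
\def\bS{\mathbf S}\def\bU{\mathbf U}\def\bV{\mathbf V}\def\bW{\mathbf W}
\def\bX{\mathbf X}\def\bY{\mathbf Y}\def\bZ{\mathbf Z}
\def\bd{\mathbf d}\def\vf{\mathbf f}\def\bh{\mathbf h}\def\bv{\mathbf v}
\def\bw{\mathbf w}\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\bPhi{\pmb\Phi}\def\bTh{\pmb\Theta}\def\bOm{\pmb\Omega}\def\bDe{\pmb\Delta}
\def\bPi{\pmb\Pi}\def\bPsi{\pmb\Psi}\def\bSi{\pmb\Sigma}
\def\cS{\mathcal S}\def\cK{\mathcal K}\def\E{\mathbb E}\def\tr{\operatorname{tr}}
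\def\Ne{N_{\rm eff}}\def\Cc{C_{\rm coh}}\def\Cs{C_{\rm sum}}
\def\sF{\mathsf F}\def\Gap{\mathsf{Gap}}\def\vol{\operatorname{vol}}

\begin{document}
\title{Uplink Sum Capacity of RIS-Assisted Cell-Free Massive MIMO Over Spatially-Correlated Channels to Within a Constant per Coherence Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uplink throughput of Cell-Free Massive multiple-input multiple-output (MIMO) assisted by a reconfigurable intelligent surface (RIS) is usually evaluated with the use-and-then-forget bound of Van Chien \emph{et al.} That bound has no converse, and it can saturate as access points (APs) are added, because all APs see the same user--RIS fading. This paper determines the sum capacity of the same channel, with no prior channel knowledge and no restriction on the pilots, the codes, or the receiver. Our formula consists of the coherent rate and a closed-form correction. For the usual separable correlation model, with at least two uplink symbols per user, it is accurate to a constant number of nats per coherence interval. The constant depends only on the number of users and on a dynamic-range parameter. It does not grow with the number of APs, the number of RIS elements, the coherence length, or the signal-to-noise ratio. For arbitrary covariance matrices the formula remains achievable, and it remains tight when the number of APs is at most proportional to the effective rank of the RIS. An example shows that some such condition is necessary. We also characterize the user rates at the sum-optimal points, and we prove that equal phase shifts maximize the coherent rates for any direct links.
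\end{abstract}

\section{Introduction}
In Cell-Free Massive MIMO, many distributed APs jointly serve a few users \cite{ngo}. An RIS can restore coverage when the direct links are blocked. Van Chien, Ngo, Chatzinotas, Di Renzo, and Ottersten \cite{chien} analyzed this combination with correlated Rayleigh fading on both sides of the RIS. Their Theorem~1 is a closed-form lower bound on the uplink capacity, obtained with linear channel estimation, maximum-ratio combining, and the use-and-then-forget technique. They observed that the RIS weakens channel hardening. After a numerical comparison with the bound of Caire \cite{caire}, they asked for more accurate bounding methods. They also left open the choice of the phase shifts that maximize the throughput.

Later works added multi-antenna APs, better combining, and large-scale fading decoding \cite{shi1,shi2}, or optimized the phase shifts numerically \cite{chien2,patel}. Without an RIS, linearly independent large-scale fading profiles are known to remove the ceiling caused by pilot contamination \cite{bhs,neumann,polegre}. These works concern achievable rates. To our knowledge, no matching converse is available for the channel of \cite{chien}.

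Converses without prior channel state information (CSI) are known for independent and identically distributed (i.i.d.) Rayleigh fading \cite{mh}. Zheng and Tse \cite{zt} and Yang, Durisi, and Riegler \cite{ydr} found the capacity at high signal-to-noise ratio (SNR) for fixed dimensions. Devassy \emph{et al.} \cite{devassy} gave finite-SNR bounds on the multiple-access sum capacity, to be evaluated numerically. Yang and Combes \cite{yc} used the asymptotics of Clarke and Barron \cite{cb} to treat many receive antennas at a fixed block length. These results do not apply here. The APs have unequal gains, and the shared user--RIS channels make their observations non-Gaussian and dependent, even given the input. Moreover, we want an error bound that holds when several dimensions grow together.

Let $M$, $N$, $K$, and $T$ be the numbers of APs, RIS elements, users, and uplink symbols per coherence interval. Under Assumption~\ref{as1} below, our contributions are the following.
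\begin{itemize}
\item We derive achievable rates for arbitrary covariance matrices, direct links, and phase shifts. Their correction to the coherent rate is in closed form and uses only the statistics that appear in \cite[Theorem~1]{chien}.
\item We prove a converse for all codes. For separable correlation, or when $M$ is at most proportional to the effective rank of the RIS, it matches the achievable sum rate to within $O(1/T)$ nats per symbol, uniformly in $M$, $N$, and the SNR.
\item We obtain the exact scaling in $M$ and $N$. For a fixed RIS, coherence length, and SNR, the sum capacity per symbol grows as $K(1-K/T)\log M$ with blocked direct links, and as $K(1-\frac1{2T})\log M$ with diverse direct links.
\item We prove that equal phase shifts maximize the coherent rate of every set of users when both sides of the RIS have the same correlation. In \cite{chien}, they were shown to minimize the estimation error in the absence of direct links.
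\end{itemize}
The proofs use several known ideas. The split of the input into a subspace and coordinates within it comes from \cite{zt}. Estimating the subspace by principal components is familiar from blind pilot decontamination \cite{muller}. The pairwise structure of our correction parallels the Fisher information in the separation of nonstationary sources \cite{pham}, and the volume counting is in the spirit of \cite{cb}.

Section~\ref{sec:model} introduces the model and treats the phase shifts. Section~\ref{sec:main} states the capacity theorems. Section~\ref{sec:comp} compares them with \cite{chien} and examines their hypotheses, and Section~\ref{sec:concl} concludes. The longer proofs are in the Appendix.

\textit{Notation}: Logarithms are natural. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are padded with zeros. A standard Gaussian matrix has i.i.d.\ $\mathcal{CN}(0,1)$ entries. Entropy and differential entropy are $H(\cdot)$ and $h(\cdot)$. The letter $c$ denotes a positive constant that may change from line to line and depends only on $K$ and on the parameter $\chi$ of Assumption~\ref{as1}. We write $O(1)$ for a quantity of modulus at most $c$, and $x\asymp y$ for $y/c\le x\le cy$.

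\section{System Model, Channel Statistics, and RIS Phase Shift Control}\label{sec:model}
\subsection{Channel Model}
We use the block-fading model of \cite{chien}. The aggregated channel between the user $k\in\cK=\{1,\dots,K\}$ and the AP $m$ is
\begin{equation}
u_{mk}=g_{mk}+\bh_m^H\bPhi\bz_k,\qquad
g_{mk}\sim\mathcal{CN}(0,\beta_{mk}),\quad
\bh_m\sim\mathcal{CN}(\mathbf 0,\bR_m),\quad
\bz_k\sim\mathcal{CN}(\mathbf 0,\widetilde\bR_k).
\end{equation}
These Gaussian variables are independent and are redrawn in each coherence interval. The $N\times N$ phase shift matrix $\bPhi$ is fixed. Define
\begin{equation}
\bTh_{mk}=\bPhi^H\bR_m\bPhi\widetilde\bR_k,\qquad
\delta_{mk}=\beta_{mk}+\tr\bTh_{mk},\qquad
\Ne=\min_{m,k}\frac{(\tr\bTh_{mk})^2}{\tr(\bTh_{mk}^2)} .
\end{equation}
The eigenvalues of $\bTh_{mk}$ are nonnegative. The minimum runs over the nonzero $\bTh_{mk}$, and we call $\Ne\in[1,\infty]$ the effective rank of the RIS. The correlation is \emph{separable} if
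\begin{equation}\label{eq:sep}
\bR_m=\alpha_m\bR,\qquad \widetilde\bR_k=\tilde\alpha_k\widetilde\bR .
\end{equation}
The isotropic model of \cite{bs}, adopted in \cite[Eq.~(2)]{chien}, is separable with $\widetilde\bR=\bR$.

\subsection{Uplink Transmission and Channel Statistics}
Each coherence interval of $\tau_c$ symbols contains $T$ uplink symbols, including any pilots. The central processing unit observes
\begin{equation}\label{eq:channel}
\bY=\bX\bU+\bW\in\mathbb C^{T\times M},\qquad [\bU]_{km}=\sqrt{\rho_k}\,u_{mk},
\end{equation}
where $\bW$ is standard Gaussian and $\rho_k$ is the SNR of the user $k$. This user sends the column $\bx_k$ of $\bX$, and the average of $\|\bx_k\|^2$ over a codeword is at most $T$. Only the channel statistics are known.

Rates $r_k$ are in nats per coherence interval. With a bandwidth $B$, the net throughput is $Br_k/(\tau_c\log2)$. We put $r(\cS)=\sum_{k\in\cS}r_k$ and let $\Cs$ be the supremum of $r(\cK)$ over the achievable tuples.

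\begin{assumption}\label{as1}
We have $T\ge2K$ and $M\ge K+1$. With $s=\max_{m,k}\rho_k\delta_{mk}$, a number $\chi\ge1$ satisfies
\begin{equation}\label{eq:as1}
s\ge1/\chi,\qquad \rho_k\delta_{mk}\ge s/\chi,\qquad
\lambda_{K+3}(\bTh_{mk})\ge\lambda_1(\bTh_{mk})/\chi\qquad\text{for all }m,k.
\end{equation}
\end{assumption}
The SNR $s$ has no upper limit, and any of the direct links may be blocked. The last condition involves only the $K+3$ strongest modes of the RIS. The next assumption is used only where it is named.

\begin{assumption}\label{as2}
The correlation is separable, and $\rho_k\tilde\alpha_k\le\chi\rho_j\tilde\alpha_j$ for all $j,k$.
\end{assumption}

Define the normalized gain profiles $\bd_k\in\mathbb R^M$ and the matrix $\bOm\in\mathbb R^{M\times M}$ by
\begin{equation}
[\bd_k]_m=\frac{\rho_k\delta_{mk}}s,\qquad
[\bOm]_{mm'}=\frac1{s^2}\sum_{j,k}\rho_j\rho_k\tr(\bTh_{mj}\bTh_{m'k}).
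\end{equation}
Put $\bDe_m=\operatorname{diag}([\bd_1]_m,\dots,[\bd_K]_m)$, $\bZ=[\bz_1,\dots,\bz_K]$, and $\bar\bU=\bU/\sqrt s$. The following lemma identifies $\bOm$ as the covariance of the fluctuations that the RIS induces across the APs.

\begin{lemma}\label{lem:stat}
Given $\bZ$, the columns $\bar{\mathbf u}_m$ of $\bar\bU$ are independent $\mathcal{CN}(\mathbf 0,\bC_m)$ vectors, where
\begin{equation}\label{eq:cov}
\bC_m=\bDe_m+\bF_m,\qquad \E\bF_m=\mathbf 0,\qquad
\E\tr(\bF_m\bF_{m'})=[\bOm]_{mm'},\qquad [\bOm]_{mm}\le K^2/\Ne .
\end{equation}
Under Assumption~\ref{as1},
\begin{equation}\label{eq:inv}
\E\|\bC_m^{-1}\|^3\le c,\qquad \E\|(\bU\bU^H)^{-1}\|\le c/(Ms).
\end{equation}
\end{lemma}

For $\cS\subseteq\cK$, let $\bU_\cS$ consist of the rows of $\bU$ indexed by $\cS$. The coherent rate of these users is
\begin{equation}
\Cc(\cS)=\E\log\det(\bI+\bU_\cS\bU_\cS^H).
\end{equation}
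With perfect CSI at the receiver, the capacity region is given by $r(\cS)\le T\Cc(\cS)$ for all $\cS$ \cite{egk}.

\begin{lemma}\label{lem:coh}
Under Assumption~\ref{as1},
\begin{equation}\label{eq:coh}
0\le\sum_{k\in\cS}\log\Big(1+\rho_k\sum_{m=1}^M\delta_{mk}\Big)-\Cc(\cS)\le c\Big(\frac1M+\frac1\Ne\Big).
\end{equation}
\end{lemma}
\begin{proof}
Both lemmas are proved in Appendix~\ref{app:stat}.
\end{proof}

\subsection{RIS Phase Shift Control}
The next result is exact and needs neither assumption.
\begin{lemma}\label{lem:phase}
Let \eqref{eq:sep} hold with $\widetilde\bR=\bR$. For arbitrary direct links and powers, and for every $\cS$, equal phase shifts maximize $\Cc(\cS)$ over all matrices $\bPhi$ with $\|\bPhi\|\le1$, diagonal or not.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:phase}.
\end{proof}

\section{Uplink Capacity Analysis}\label{sec:main}
\subsection{Capacity With a Finite Number of APs and RIS Elements}
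Define
\begin{align}
J_{jk}&=\bd_j^T(\bI+\bOm)^{-1}\bd_k,\\
\Xi_{jk}&=1+J_{jj}+J_{kk}-2J_{jk}+\frac{J_{jj}+J_{kk}+J_{jj}J_{kk}-J_{jk}^2}{T}\ \ge1 .
\end{align}
For a set $\cS$ of $L$ users, put
\begin{align}
\Gamma(\cS)&=\frac12\sum_{j,k\in\cS}\log\Xi_{jk}+(K-L)\sum_{k\in\cS}\log\Big(1+\frac{J_{kk}}T\Big),\\
\sF(\cS)&=(T-K)\,\Cc(\cS)-\frac{L^2}2\log T+\Gamma(\cS).\label{eq:F}
\end{align}

\begin{theorem}\label{th:ach}
Under Assumption~\ref{as1}, Gaussian codebooks achieve every rate tuple with $r(\cS)\le\sF(\cS)-c$ for all nonempty $\cS$. Moreover, $\Cs\ge\sF(\cK)-c$.
\end{theorem}

\begin{theorem}\label{th:conv}
Let Assumption~\ref{as1} hold. Put $\Gap=0$ if Assumption~\ref{as2} holds, and $\Gap=K^2\log(1+\tr\bOm)$ otherwise. Every achievable tuple satisfies
\begin{equation}\label{eq:conv}
r(\cK)\le\sF(\cK)+\Gap+c .
\end{equation}
If $T>2K$ and $\varpi=\max\{\sF(\cK)+\Gap-r(\cK),0\}$, it also satisfies
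\begin{equation}\label{eq:convS}
r(\cS)\le\sF(\cS)+\Gap+c\big(1+\log(1+\varpi)+\varpi/T\big)\qquad\text{for all }\cS .
\end{equation}
\end{theorem}

Since $\tr\bOm\le K^2M/\Ne$, the two theorems give the main result of this paper.

\begin{corollary}\label{cor:cap}
Let Assumption~\ref{as1} hold, together with either Assumption~\ref{as2} or $M\le\chi\Ne$. Then
\begin{equation}\label{eq:cap}
\boxed{\ \Cs=(T-K)\,\Cc(\cK)-\frac{K^2}2\log T+\frac12\sum_{j=1}^K\sum_{k=1}^K\log\Xi_{jk}+O(1).\ }
\end{equation}
For any numbering of the users, successive decoding achieves
\begin{equation}\label{eq:user}
r_k=\sF(\{1,\dots,k\})-\sF(\{1,\dots,k-1\})+O(1).
\end{equation}
If $T>2K$, every achievable tuple with $r(\cK)\ge\Cs-1$ obeys $r(\cS)\le\sF(\cS)+c$ for all $\cS$.
\end{corollary}
\begin{proof}
The two theorems and the corollary are proved in Appendix~\ref{app:main}, using Appendices~\ref{app:sub} and~\ref{app:coord}.
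\end{proof}

The first two terms of \eqref{eq:cap} measure the information in the column space of $\bX$. The third measures the information in the position of the users' signals within that space. The receiver recovers this position from the differences between the gain profiles. The factor $(\bI+\bOm)^{-1}$ discounts the part of a profile that a fluctuation of the RIS channel could imitate.

The error in \eqref{eq:cap} is at most $c/T$ per symbol. Substituting \eqref{eq:coh} gives a formula with no expectation in it, whose error per symbol is at most $c(1/T+1/M+1/\Ne)$.

\subsection{Asymptotic Analysis}
Under \eqref{eq:sep}, let $\bar{\pmb\alpha}$ be the vector with entries $\alpha_m/\max_{m'}\alpha_{m'}$.

\begin{corollary}\label{cor:scal}
Let Assumptions~\ref{as1} and~\ref{as2} hold, and let $O_T(1)$ denote a term bounded in terms of $K$, $\chi$, and $T$.
\begin{enumerate}
\item If all direct links are blocked, then
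\[
\Cs=K(T-K)\log(Ms)+\frac{K^2}2\log\min\{M,\Ne\}+O_T(1).
\]
\item Let $K\ge2$. Suppose that the direct links are diverse, in the sense that for $j\ne k$ the Gram matrix of $\bd_j,\bd_k,\bar{\pmb\alpha}$ is at least $(M/\chi)\bI_3$. Then
\[
\Cs=K(T-K)\log(Ms)+\Big(K^2-\frac K2\Big)\log M+O_T(1).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:coh} gives $\Cc(\cK)=K\log(Ms)+O(1)$.

In the first case, $\bd_k=w_k\bar{\pmb\alpha}$ with $w_k\in[1/\chi,1]$, and $\bOm=(\sum_kw_k)^2\bar{\pmb\alpha}\bar{\pmb\alpha}^T/\Ne$. Hence $J_{jk}=w_jw_kJ$, where
\[
J=\Big(\|\bar{\pmb\alpha}\|^{-2}+\big(\textstyle\sum_kw_k\big)^2/\Ne\Big)^{-1}\asymp\min\{M,\Ne\}.
\]
It follows that $\Xi_{jk}=1+J\big((w_j-w_k)^2+(w_j^2+w_k^2)/T\big)$.

In the second case, $(\bI+\bOm)^{-1}$ lies between the projector onto $\bar{\pmb\alpha}^\perp$ and $\bI$. Each $2\times2$ principal submatrix of $[J_{jk}]$ therefore lies between $(M/\chi)\bI$ and $2M\bI$. This gives $\Xi_{kk}\asymp1+M/T$ and $\Xi_{jk}\asymp M(1+M/T)$ for $j\ne k$. Insert these values in \eqref{eq:cap}.
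\end{proof}

For i.i.d.\ Rayleigh fading without an RIS, the third term of \eqref{eq:cap} equals $\frac{K^2}2\log(1+2M/T)$. This agrees with the high-SNR gain over unitary signaling found in \cite[Corollary~2]{ydr}.

\begin{corollary}\label{cor:phase}
Let \eqref{eq:sep} hold with $\widetilde\bR=\bR$, and let Assumption~\ref{as1} hold for equal phase shifts. No matrix with $\|\bPhi\|\le1$ gives a sum capacity per symbol that exceeds the one for equal phase shifts by more than
\[
\frac{K^2\log(1+Ms)+\frac{K^2}2\log T+c}{T}.
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:phase}, the sum capacity for any such $\bPhi$ is at most $T\Cc(\cK)$, evaluated at equal phase shifts. Compare this with Theorem~\ref{th:ach}, using $\Gamma\ge0$ and $\Cc(\cK)\le K\log(1+Ms)$.
\end{proof}

\section{Comparison and Discussion}\label{sec:comp}
The scheme of \cite{chien} is one way of using \eqref{eq:channel}. With $\tau_p$ pilot symbols, \cite[Theorem~1]{chien} gives $r_k=(T-\tau_p)\log(1+\mathrm{SINR}_{uk})$. In the notation of that paper, the numerator of $\mathrm{SINR}_{uk}$ is $\rho_u\eta_k(\sum_m\gamma_{mk})^2$, where $\gamma_{mk}\le\delta_{mk}$ is the variance of the channel estimate. The denominator is a sum of nonnegative terms, two of which are
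\[
\rho_u\eta_k\sum_m\gamma_{mk}\delta_{mk}
\qquad\text{and}\qquad
\rho_u\eta_k\sum_{m,m'}\frac{\gamma_{mk}\gamma_{m'k}}{\delta_{mk}\delta_{m'k}}\tr(\bTh_{mk}\bTh_{m'k}).
\]
Under \eqref{eq:sep}, $\tr(\bTh_{mk}\bTh_{m'k})=\tr\bTh_{mk}\tr\bTh_{m'k}/\Ne$. Let $\vartheta_k=\min_m\tr\bTh_{mk}/\delta_{mk}$ be the share of the gain that the RIS provides. The two terms then give
\begin{equation}
\mathrm{SINR}_{uk}\le\min\{M,\ \Ne/\vartheta_k^2\}.
\end{equation}
That bound therefore saturates in the SNR. It also saturates in $M$ for a fixed RIS with $\vartheta_k$ bounded away from zero, even with orthogonal pilots. By Corollary~\ref{cor:scal}, the capacity has neither ceiling.

\begin{remark}[The term $\Gap$ cannot be deleted]\label{rem:gap}
Take $K=3$, $T=N=6$, $\rho_k=1$, and $\bR_m=\bI/6$. Give the first two users $\beta_{mk}=1$ and $\widetilde\bR_k=\mathbf 0$. Give the third $\beta_{m3}=0$ and $\widetilde\bR_3=\bI$. Assumption~\ref{as1} holds with $\chi=1$. All entries of $\bOm$ equal $1/6$, so $J_{jk}\le6$ and $\sF(\cK)=9\log M+O(1)$. If the third user is silent, Theorem~\ref{th:ach} for the other two gives $10\log M-O(1)$. Hence \eqref{eq:cap} does not hold for all covariance matrices, and the order $\log(1+\tr\bOm)$ in Theorem~\ref{th:conv} is attained.
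\end{remark}

\begin{remark}[The condition on $T$]
Take blocked direct links, a fixed RIS, equal gains, and $T=2K-2$. Then $\sF(\cK)$ grows as $K(K-2)\log M$. With one user silent, Corollary~\ref{cor:scal} gives the larger growth $(K-1)^2\log M$. Thus $T\ge2K$ cannot be relaxed to $T\ge2K-2$.
\end{remark}

The constants are not optimized, so the theorems do not give a numerical error bar for a particular deployment. The receiver is centralized and nonlinear. Away from the sum-optimal points, the capacity region is located less precisely, between the constraints $\sF(\cS)-c$ and $T\Cc(\cS)$.

\section{Conclusion}\label{sec:concl}
Under Assumptions~\ref{as1} and~\ref{as2}, we have determined the uplink sum capacity of RIS-assisted Cell-Free Massive MIMO to within a constant per coherence interval, uniformly in the numbers of APs and RIS elements, the coherence length, and the SNR. The RIS fluctuations that cap the use-and-then-forget bound cost only a fraction of order $K/T$ of the growth in $\log M$. The cases $T<2K$ and vanishing SNR, the complete capacity region, general covariance matrices with $M\gg\Ne$, and the downlink are not settled here.

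\appendix
\subsection{Useful Lemmas}\label{app:useful}
Fix a set $\cS$ of $L\ge1$ users and number the users so that $\cS^c$ comes first. Put
\[
n=T-K\ge L,\qquad D=2KL-L^2,\qquad \kappa=\prod_{i=1}^L\frac{(n+L-i)!}{(L-i)!}.
\]
Stirling's formula and $n\log(T/n)\le K$ give
\begin{equation}\label{eq:kappa}
\log\kappa=nL\log n-nL+\tfrac{L^2}2\log T+O(1),\qquad nL\log n=nL\log T+O(1).
\end{equation}
We use the following standard facts.
\begin{itemize}
\item[(F1)] A $p\times p'$ standard Gaussian matrix $\bW$ with $p\ge p'$ satisfies $\E\|\bW^H\bW-p\bI\|^2\le cpp'$. This follows from \cite[Theorem~4.6.1]{versh} applied to the real and imaginary parts.
\item[(F2)] The $L^4$ and $L^6$ norms of a polynomial of degree at most four in Gaussian variables are at most $c$ times its $L^2$ norm \cite[Ch.~5]{janson}.
\item[(F3)] For $p\ge L$, the map $\bY\mapsto\bG=\bY^H\bY$ carries Lebesgue measure on $\mathbb C^{p\times L}$ to $\omega_p\det(\bG)^{p-L}d\bG$, where $\omega_p=\pi^{pL-L(L-1)/2}/\prod_{i=1}^L(p-i)!$. Let $\bPi^\perp$ project onto the complement of a uniform $L$-dimensional subspace of $\mathbb C^{n+L}$. For a fixed $\bV$ with $L$ orthonormal columns, $\bV^H\bPi^\perp\bV$ has the matrix Beta density $\kappa\pi^{-nL}\omega_n\det(\bG)^{n-L}$ on $\mathbf 0\prec\bG\prec\bI$ \cite[Ch.~3]{forrester}.
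\end{itemize}
Extending the Beta integral to all $\bG\succ\mathbf 0$ turns it into a Gaussian integral over $\mathbb C^{n\times L}$. Thus, for a fixed $(n+L)\times L$ matrix $\bN$ of rank $L$,
\begin{equation}\label{eq:beta}
\E\exp(-\|\bPi^\perp\bN\|_F^2)\le\kappa\det(\bN^H\bN)^{-n}.
\end{equation}
The sum of the two divergences between $\mathcal{CN}(\mathbf 0,\bC)$ and $\mathcal{CN}(\mathbf 0,\bC')$ is $\tr((\bC'^{-1}-\bC^{-1})(\bC-\bC'))$. Hence
\begin{equation}\label{eq:KL}
D_{\rm KL}\big(\mathcal{CN}(\mathbf 0,\bC)\,\|\,\mathcal{CN}(\mathbf 0,\bC')\big)\le\|\bC^{-1}\|\,\|\bC'^{-1}\|\,\|\bC-\bC'\|_F^2 .
\end{equation}
Also, a positive integer variable $\ell$ has $H(\ell)\le1+\log\E\ell$.

For a sequence $\bN=(\bN_m)_{m\le M}$ of Hermitian $K\times K$ matrices, define
\[
\|\bN\|_\Omega^2=\sum_{m,m'}[(\bI+\bOm)^{-1}]_{mm'}\tr(\bN_m\bN_{m'}).
\]
Products with a fixed matrix act termwise. This is the Euclidean norm of a linear recombination of the terms, so $\|\bB\bN\bB^H\|_\Omega\le\|\bB\|^2\|\bN\|_\Omega$. Write $\bDe=(\bDe_m)$. Let $\mathcal E$ be the space of $K\times K$ matrices whose columns outside $\cS$ vanish. Its real dimension is $2KL$. On $\mathcal E$, define a quadratic form and the Cayley transform by
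\begin{equation}
q(\bE)=\|\bE\|_F^2+T\|\bE+\bE^H\|_F^2+\|\bE\bDe+\bDe\bE^H\|_\Omega^2,\qquad
\bB(\bE)=(\bI-\bE)^{-1}(\bI+\bE).
\end{equation}

\begin{lemma}\label{lem:cayley}
We have $\vol\{q\le1\}\asymp T^{-D/2}e^{-\Gamma(\cS)}$. On $\{\|\bE\|_F\le1/3\}$, the Cayley transform maps injectively into $\bI+\mathcal E$, with Jacobian $\asymp1$. Its image contains every $\bB\in\bI+\mathcal E$ with $\|\bB-\bI\|_F\le1/2$. On this domain, $\bB(\bE)^{-1}=\bB(-\bE)$, $\|\bB^{\pm1}\|\le2$, and
\begin{equation}\label{eq:cayley}
q(\bE)\asymp\|\bB-\bI\|_F^2+T\|\bB\bB^H-\bI\|_F^2+\|\bB\bDe\bB^H-\bDe\|_\Omega^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $\bB-\bI=2(\bI-\bE)^{-1}\bE$ and $\bE=(\bB+\bI)^{-1}(\bB-\bI)$. These smooth inverse formulas give the assertions on the map. Relation \eqref{eq:cayley} follows from the exact identity
\[
\bB\bN\bB^H-\bN=2(\bI-\bE)^{-1}(\bE\bN+\bN\bE^H)(\bI-\bE)^{-H},
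\]
applied with $\bN=\bI$ and $\bN=\bDe$.

The $(j,k)$ entries of $\bE\bDe+\bDe\bE^H$ form the vector $e_{jk}\bd_k+e_{kj}^*\bd_j$. Thus $q$ splits into blocks, and the volume is, up to a constant, the product of one factor per block.
\begin{itemize}
\item For $k\in\cS$ and $e_{kk}=x+\mathrm iy$, the block is $(1+4T+4J_{kk})x^2+y^2$. Its factor is $\asymp(T\Xi_{kk})^{-1/2}$.
\item For $j\notin\cS$ and $k\in\cS$, the block is $(1+2T+2J_{kk})|e_{jk}|^2$. Its factor is $\asymp(T+J_{kk})^{-1}$.
\item For $j<k$ in $\cS$, put $e_{jk}=x+y$, $e_{kj}^*=x-y$, and $J_\pm=J_{jj}+J_{kk}\pm2J_{jk}$. The block is comparable to the Hermitian form with diagonal entries $T+J_+$ and $1+J_-$ and off-diagonal entry $J_{kk}-J_{jj}$. Its determinant is
\[
T(1+J_-)+J_++4(J_{jj}J_{kk}-J_{jk}^2)\asymp T\,\Xi_{jk},
\]
and its factor is the reciprocal.
\end{itemize}
The total power of $T^{-1}$ is $L/2+L(K-L)+L(L-1)/2=D/2$.
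\end{proof}

\subsection{Proof of Lemmas~\ref{lem:stat} and~\ref{lem:coh}}\label{app:stat}
Put $\bH_m=\bPhi^H\bR_m\bPhi$. Given $\bZ$, the columns of $\bar\bU$ are independent and Gaussian, with
\[
s[\bC_m]_{jk}=\rho_k\beta_{mk}\mathbf 1_{j=k}+\sqrt{\rho_j\rho_k}\,\bz_k^H\bH_m\bz_j .
\]
The covariance of $\bz_k^H\bH_m\bz_j$ and $\bz_k^H\bH_{m'}\bz_j$ is $\tr(\bTh_{mj}\bTh_{m'k})$, also for $j=k$. By the Cauchy--Schwarz inequality, $\tr(\bTh_{mj}\bTh_{mk})\le\delta_{mj}\delta_{mk}/\Ne$. This proves \eqref{eq:cov}, and hence $\E\|\bar{\mathbf u}_m\|^4\le c$.

Let $\varrho$ be the distance from $\bH_m^{1/2}\bz_k$ to the span of the vectors $\bH_m^{1/2}\bz_j$, $j\ne k$. Then
\[
1/[\bC_m^{-1}]_{kk}=\min_{\bx:\,x_k=1}\bx^H\bC_m\bx\ge\rho_k(\beta_{mk}+\varrho^2)/s .
\]
Given the other $\bz_j$, the variable $\varrho^2$ is a weighted sum of independent unit exponentials. By interlacing, its $i$th weight is at least $\lambda_{i+K-1}(\bTh_{mk})$. Grouping the terms in fours gives $\varrho^2\ge\sum_{l\ge1}\lambda_{K-1+4l}G_l$, where the $G_l$ are Gamma variables of shape four. By \eqref{eq:as1}, these weights sum to at least $\tr\bTh_{mk}/c$. Since $\E G_l^{-3}<1$, Jensen's inequality gives $\E(\beta_{mk}+\varrho^2)^{-3}\le c\delta_{mk}^{-3}$. This proves the first bound in \eqref{eq:inv}.

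Next, take $K+1$ columns of $\bar\bU$ and let $\bG$ be the sum of their outer products. Then $1/[\bG^{-1}]_{kk}$ is the squared distance of the $k$th row from the span of the other rows. Given those rows and $\bZ$, its entries are independent Gaussians with variances $1/[\bC_m^{-1}]_{kk}$. The complement of the span has dimension two. A Gaussian vector $\by\in\mathbb C^2$ with any mean and covariance at least $v\bI$ has $\E\|\by\|^{-2}\le1/v$. Hence $\E\tr\bG^{-1}\le c$. For $p=\lfloor M/(K+1)\rfloor$ disjoint groups of columns, convexity gives $\tr(\sum_i\bG_i)^{-1}\le p^{-2}\sum_i\tr\bG_i^{-1}$. The second bound in \eqref{eq:inv} follows.

For Lemma~\ref{lem:coh}, let $\bD=\E(\bI+\bU_\cS\bU_\cS^H)$, which is diagonal, and let $\bG=\bD^{-1/2}(\bI+\bU_\cS\bU_\cS^H)\bD^{-1/2}$. The difference in \eqref{eq:coh} is $\E\{\tr(\bG-\bI)-\log\det\bG\}$. For $x>0$,
\[
0\le x-1-\log x\le4(x-1)^2\big(1+\log(1+1/x)\big).
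\]
By \eqref{eq:cov} and conditional independence,
\[
\E\|\bG-\bI\|_F^2\le\frac c{M^2}\Big(M+\sum_{m,m'}[\bOm]_{mm'}\Big)\le c\Big(\frac1M+\frac1\Ne\Big).
\]
By \eqref{eq:inv}, $\E\|\bG^{-1}\|\le c$. The Cauchy--Schwarz inequality and (F2) finish the proof. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:phase}}\label{app:phase}
Let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of $\bR^{1/2}\bPhi\bR^{1/2}$. By unitary invariance, the $u_{mk}$ have the joint law of
\[
g_{mk}+\sqrt{\alpha_m\tilde\alpha_k}\sum_{i=1}^N\sigma_i\xi_{mi}\zeta_{ik},
\]
with independent standard Gaussians $\xi_{mi},\zeta_{ik}$. This expression defines $\Cc(\cS)$ as a continuous function $f$ of $\pmb\sigma\in\mathbb C^N$. It is invariant under permutations of the coordinates and rotations of their phases.

By the Cauchy--Binet formula, $\det(\bI+\bU_\cS\bU_\cS^H)$ is a sum of squared moduli of polynomials in $\pmb\sigma$. Its logarithm is therefore plurisubharmonic, and so is $f$. A plurisubharmonic function on $\mathbb C^N$ that depends only on the moduli $|\sigma_i|$ is convex and nondecreasing in $(\log|\sigma_i|)_i$ \cite{hormander}. A symmetric, convex, nondecreasing function preserves weak majorization \cite[Ch.~3]{mo}.

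Horn's inequality \cite[Ch.~9]{mo} gives $\prod_{i\le p}\sigma_i\le\prod_{i\le p}\lambda_i(\bR)$ for every $p$. This is weak majorization of the logarithms. It persists when every entry $x$ is replaced by $\max\{x,\epsilon\}$, so zero entries are handled by letting $\epsilon\to0$. Hence $f(\pmb\sigma)\le f(\lambda_1(\bR),\dots,\lambda_N(\bR))$, which is the value for equal phase shifts. \hfill$\square$

\subsection{Information in the Signal Subspace}\label{app:sub}
Assumption~\ref{as1} is in force from now on. Call $\bX$ \emph{isotropic} if it has rank $K$ almost surely, its law is invariant under left multiplication by unitary matrices, and $\E\|\bx_k\|^2\le T$ for all $k$. Let $Q$ be its column space and $\bV_Q$ a measurably chosen orthonormal basis of $Q$. Write
\[
\bX=\sqrt T\,\bV_Q\bA,\qquad \bP=\bA^H\bA=\bX^H\bX/T,\qquad
\varphi(\bP)=1+\log\big(1+\sqrt T\|\bP-\bI\|_F\big).
\]
Then $Q$ is uniform and independent of $\bA$, and the law of $\bA$ is invariant under left multiplication by unitary matrices. A subscript $\cS$ selects columns of $\bX$ and $\bA$.

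Given $Q$, the part of $\bY$ orthogonal to $Q$ is noise. The other part, after scaling, is
\[
\bY_0=\bA\bar\bU+\sqrt\nu\,\bW_0,\qquad \nu=1/(Ts)\le\chi,
\]
with $\bW_0$ standard Gaussian. The chain rule gives
\begin{equation}\label{eq:chain}
I(\bX_\cS;\bY|\bX_{\cS^c})=I(Q;\bY|\bX_{\cS^c})+I(\bA_\cS;\bY_0|\bA_{\cS^c}).
\end{equation}

\begin{lemma}\label{lem:sub}
For standard Gaussian $\bX$,
\begin{equation}\label{eq:sublow}
I(Q;\bY|\bX_{\cS^c})\ge n\Cc(\cS)-\tfrac{L^2}2\log T-c .
\end{equation}
For every isotropic $\bX$,
\begin{equation}\label{eq:subup}
I(Q;\bY|\bX_{\cS^c})\le n\,\E\log\det(\bI+\bP_{\cS\cS}\bU_\cS\bU_\cS^H)-\tfrac{L^2}2\log T+c\,\E\varphi(\bP).
\end{equation}
\end{lemma}
\begin{proof}
Project $\bY$ onto the complement of the span of $\bX_{\cS^c}$. This gives $\bY'=\bX'\bU_\cS+\bW'$ with $n+L$ rows. Given $\bX_{\cS^c}$, the space $Q$ is equivalent to $Q'=\operatorname{span}\bX'$, which is uniform and independent of $(\bX_{\cS^c},\bP,\bU)$. Given this triple, the discarded part of $\bY$ is a known matrix plus independent noise. Therefore
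\begin{equation}\label{eq:sand}
I(Q';\bY'|\bX_{\cS^c})\le I(Q;\bY|\bX_{\cS^c})\le I(Q';\bY'|\bX_{\cS^c},\bP,\bU).
\end{equation}
Also, $\bP'=\bX'^H\bX'/T$ is a Schur complement in $\bP$, so $\lambda_{\min}(\bP)\bI\preceq\bP'\preceq\bP_{\cS\cS}$.

\emph{Upper bound.} Fix the triple. A singular value decomposition reduces the observation to $\bY''=\bV\bSi+\bW''$. Here $\bV$ is uniform with $L$ orthonormal columns spanning $Q'$. The diagonal entries $\sigma_1\ge\dots\ge\sigma_L$ of $\bSi$ are the square roots of the eigenvalues of $T\bP'\bU_\cS\bU_\cS^H$. Put $\bG=\bY''^H\bY''$. By invariance and (F3),
\begin{align*}
h(\bY'')&=h(\bG)+n\E\log\det\bG+\log(\omega_L\pi^{nL}/\kappa),\\
h(\bY''|Q')&=h(\bV_1\bSi+\bW_1)+nL\log(\pi e),
\end{align*}
where $\bV_1$ is a uniform $L\times L$ unitary matrix and $\bW_1$ is standard Gaussian.

We have $\E\bG\preceq\bSi^2+T\bI$, and $[\bG]_{ij}$ has variance at most $\sigma_i^2+\sigma_j^2+T$. Thus
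\[
h(\bG)\le\sum_i(L-i+\tfrac12)\log(T+\sigma_i^2)+c .
\]
Given its predecessors, the $i$th column of $\bV_1$ is uniform on a sphere of real dimension $2(L-i)+1$. After scaling by $\sigma_i$ and adding noise, its density is at most $c(1+\sigma_i^2)^{-(L-i+1/2)}$. Thus
\[
h(\bV_1\bSi+\bW_1)\ge\sum_i(L-i+\tfrac12)\log(1+\sigma_i^2)-c .
\]
Jensen's inequality and \eqref{eq:kappa} now give
\[
I(Q';\bY'')\le n\log\det(\bI+\bSi^2/T)-\tfrac{L^2}2\log T+\tfrac{L^2}2\log\min\{T,1+T/\sigma_L^2\}+c .
\]
If $\|\bP-\bI\|_F\le1/2$, then $T/\sigma_L^2\le2\|(\bU\bU^H)^{-1}\|$, which has mean at most $c$. Otherwise $\log T\le c\varphi(\bP)$. Averaging proves \eqref{eq:subup}.

\emph{Lower bound.} Now $\bX'$ is standard Gaussian and independent of $\bX_{\cS^c}$. In a basis adapted to $Q'$, the matrix $\bY'$ has an $L\times M$ block $\bY_1=\bH+\bW_1$ and an $n\times M$ block $\bW_2$. Here $\bH$ is the signal, and $\bW_1,\bW_2$ are independent noise. Put
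\[
\sigma^2=\lambda_{\min}(\bH\bH^H)\ge\lambda_{\min}(\bX'^H\bX')\lambda_{\min}(\bU\bU^H),\qquad \ell=\lceil MT/\sigma^2\rceil .
\]
The label $\ell$ is independent of $Q'$. Since $\E\tr(\bX'^H\bX')^{-1}=L/n$, \eqref{eq:inv} gives $\E\ell\le c$.

Let $\bPsi$ contain the $L$ leading right singular vectors of $\bY'$. We first show that they capture little noise:
\begin{equation}\label{eq:leak}
\E\{\|\bW_2\bPsi\|_F^2\mid\bH\}\le nL+c\ell(1+\ell/T).
\end{equation}
Put $\bPi=\bPsi\bPsi^H$ and $\bG=\bW_2^H\bW_2$. Let $\bPi_0=\bPsi_0\bPsi_0^H$ project onto the range of $\bY_1^H$, where $\bPsi_0$ has $L$ orthonormal columns and depends only on $\bY_1$. Then $\E\{\tr(\bPi_0\bG)\mid\bH\}=nL$, and it remains to bound $\eta=\tr((\bPi-\bPi_0)\bG)$. Define
\[
\theta^2=L-\tr(\bPi\bPi_0)\le L,\quad
\lambda=\lambda_{\min}(\bY_1\bY_1^H),\quad
\mu=\lambda_{\min}(\bPsi_0^H\bG\bPsi_0),\quad
b=\|(\bI-\bPi_0)\bG\bPi_0\|_F .
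\]
Among the projectors of rank $L$, $\bPi$ maximizes the trace against $\bY_1^H\bY_1+\bG$. Hence $\eta\ge\tr((\bI-\bPi)\bY_1^H\bY_1)\ge\lambda\theta^2$.

Split $\bPi-\bPi_0$ into blocks according to $\bPi_0$. Its first diagonal block is negative semidefinite with trace $-\theta^2$. The second is positive semidefinite with trace $\theta^2$. The off-diagonal blocks have Frobenius norm at most $\theta$. Consequently,
\begin{equation}\label{eq:pert}
\lambda\theta^2\le\eta\le2b\theta+(\|\bG\|-\mu)\theta^2 .
\end{equation}

Put $\xi=b+(\|\bG\|-\mu-M)_++(\sigma^2/2+M-\lambda)_+$. We claim that $\E\{\xi^2\mid\bH\}\le cMT$. The first term has second moment $nL(M-L)$. The second is bounded by (F1), applied to $\bW_2$ or its adjoint and to $\bW_2\bPsi_0$. For the third, let $\bPi_1$ be the rank-$L$ projector onto the range of $\bH^H$. Then
\[
\bY_1\bY_1^H\succeq\tfrac12\bH\bH^H+\bW_1\bW_1^H-2\bW_1\bPi_1\bW_1^H,
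\]
and (F1) applies again. This proves the claim.

By \eqref{eq:pert} and $\theta\le\sqrt L$, we have $\sigma^2\theta^2\le c\xi\theta$, so $\theta\le c\xi/\sigma^2$. It follows that
\[
\eta\le c\xi\theta+M\theta^2\le c\xi^2(\sigma^{-2}+M\sigma^{-4}).
\]
Taking conditional expectations proves \eqref{eq:leak}.

Set $t=(1+\ell/T)^{-2}$. Lower bound the mutual information with the test posterior for $Q'$ proportional to $\exp(-t\|\bPi_{Q'}^\perp\bY'\bPsi\|_F^2)$. By \eqref{eq:beta},
\[
I(Q';\bY'|\ell)\ge n\E\log\det(\bPsi^H\bY'^H\bY'\bPsi)+nL\,\E\log t-\E\{t\|\bW_2\bPsi\|_F^2\}-\log\kappa .
\]
Here $nL\log t\ge-2L\ell$, and \eqref{eq:leak} bounds the third expectation by $nL+c\E\ell$.

The determinant can only decrease if $\bPsi$ is replaced by an orthonormal basis $\bPsi_1$ of the range of $\bU_\cS^H$. Given $\bU$, the matrix $\bY'\bPsi_1$ has $n+L$ i.i.d.\ Gaussian rows, whose covariance has determinant $\det(\bI+\bU_\cS\bU_\cS^H)$. With $\psi$ the digamma function, the mean log-determinant is therefore at least
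\[
\Cc(\cS)+\sum_{i=1}^L\psi(n+i)\ge\Cc(\cS)+L\log n .
\]
Removing $\ell$ costs at most $H(\ell)\le c$. Now \eqref{eq:kappa} and \eqref{eq:sand} give \eqref{eq:sublow}.
\end{proof}

\subsection{Information in the Coordinates}\label{app:coord}
We first show that a small $q$-ellipsoid carries a bounded amount of information, even without noise.

\begin{lemma}\label{lem:local}
Let $t=1/3$ under Assumption~\ref{as2}, and $t=\frac13(1+\tr\bOm)^{-1/2}$ otherwise. Let $\bE$ have any law on $\{q\le t^2\}$, independent of the channels, and let $\bB=\bB(\bE)$. Then $I(\bB;\bB\bar\bU)\le c$.
\end{lemma}
\begin{proof}
For any $t\le1/3$, reveal $\bZ$ and compare with the output law for $\bB=\bI$. By \eqref{eq:KL} and Lemma~\ref{lem:cayley},
\[
I(\bB;\bB\bar\bU)\le c\sum_m\E\Big\{\|\bC_m^{-1}\|^2\big(\|\bB\bDe_m\bB^H-\bDe_m\|_F^2+t^2\|\bF_m\|_F^2\big)\Big\}\le ct^2(1+\tr\bOm).
\]
The last step uses H\"older's inequality with \eqref{eq:inv} and (F2), and $\sum_m\|\bN_m\|_F^2\le(1+\tr\bOm)\|\bN\|_\Omega^2$. It remains to treat Assumption~\ref{as2} with $\tr\bOm>1$.

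\emph{The common fluctuation.} Let $\lambda_i$ be the eigenvalues of $\bPhi^H\bR\bPhi\widetilde\bR$, scaled to sum to one, so that $\sum_i\lambda_i^2=1/\Ne$. With independent standard Gaussian vectors $\pmb\zeta_i\in\mathbb C^K$, we can write
\[
\bC_m=\bDe_m+\bD_m^{1/2}(\bar\bS-\bI)\bD_m^{1/2},\qquad
\bar\bS=\sum_i\lambda_i\pmb\zeta_i\pmb\zeta_i^H,\qquad
\bD_m=\operatorname{diag}(\rho_k\tr\bTh_{mk}/s)\preceq\bDe_m .
\]
Hence $\max_m\|\bC_m^{-1}\|\le\chi(1+\|\bar\bS^{-1}\|)$. The proof of \eqref{eq:inv} also gives $\E\|\bar\bS^{-1}\|^3\le c$.

The $\bD_m$ are multiples of one matrix with condition number at most $\chi$. Thus $\bF_m=f_m\bS$, with real $f_m$ and a single random Hermitian matrix $\bS$ normalized by $\E\|\bS\|_F^2=1$. In particular, $\bOm=\vf\vf^T$ and $\|\vf\|>1$.

Split the sum $\bar\bS$ into consecutive blocks of $K$ terms. If $\lambda_{lK}>0$, the $l$th block is the Gram matrix of a square matrix with density at most $(\pi\lambda_{lK})^{-K^2}$. By the square case of (F3), its entropy is at least $K^2\log\lambda_{lK}-c$. The entropy power inequality in dimension $K^2$ and \eqref{eq:as1} give
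\[
e^{2h(\bar\bS)/K^2}\ge c^{-1}\sum_l\lambda_{lK}^2\ge1/(c\Ne).
\]
The matrix $\bS$ is the image of $\sqrt{\Ne}(\bar\bS-\bI)$ under a linear map with singular values $\asymp1$. Hence $h(\bS)\ge-c$.

Given $\bS$, the estimator $\|\vf\|^{-2}\sum_mf_m(\bar{\mathbf u}_m\bar{\mathbf u}_m^H-\bDe_m)$ is unbiased and has independent terms. Its mean squared error is at most $c/\|\vf\|^2$. Therefore
\begin{equation}\label{eq:IS}
I(\bS;\bar\bU)\ge K^2\log\|\vf\|-c .
\end{equation}

\emph{Absorbing $\bB$ into the fluctuation.} For $\bOm=\vf\vf^T$,
\[
\|\bN\|_\Omega^2=\min_{\bN_0}\Big\{\|\bN_0\|_F^2+\sum_m\|\bN_m-f_m\bN_0\|_F^2\Big\}.
\]
Apply this to $\bN=\bB\bDe\bB^H-\bDe$, with minimizer $\bN_0$, and put $\bS'=\bB\bS\bB^H+\bN_0$. By \eqref{eq:cayley},
\begin{equation}\label{eq:absorb}
\sum_m\|\bB\bC_m\bB^H-\bDe_m-f_m\bS'\|_F^2\le c,\qquad \E\|\bS'\|_F^2\le c .
\end{equation}
Let $\bS''$ be $\bS'$ rounded to a grid of mesh $1/\|\vf\|$. Then $H(\bS'')\le K^2\log\|\vf\|+c$.

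Take two copies of $(\bB,\bS)$ that are independent given $\bS''$. By \eqref{eq:absorb}, their sequences $(\bB\bC_m\bB^H)_m$ differ by at most $c$ in Euclidean norm. By convexity, $I(\bB,\bS;\bB\bar\bU|\bS'')$ is at most the mean divergence between the two output laws. By \eqref{eq:KL} and the Cauchy--Schwarz inequality, this is at most $c\,\E\max_m\|\bC_m^{-1}\|^2\le c$. With \eqref{eq:IS}, we conclude that
\[
I(\bB;\bB\bar\bU)=I(\bB,\bS;\bB\bar\bU)-I(\bS;\bar\bU)\le H(\bS'')+c-I(\bS;\bar\bU)\le c .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coord}
For standard Gaussian $\bX$, we have $I(\bA_\cS;\bY_0|\bA_{\cS^c})\ge\Gamma(\cS)-c$. For every isotropic $\bX$, with $\epsilon=1/(TMs)$,
\begin{equation}\label{eq:coordup}
I(\bA_\cS;\bY_0|\bA_{\cS^c})\le\Gamma(\cS)+\Gap-L\,\E\log\det(\bP+\epsilon\bI)+c\,\E\varphi(\bP).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Lower bound.} We use Bartlett's decomposition. Given its predecessors, the $i$th column of $\sqrt T\bA$ has standard Gaussian coordinates in their span. Its orthogonal component is independent of these and rotation invariant, with a Gamma squared norm of shape $T-i+1$. By Stirling's formula, the conditional density of the $i$th column of $\bA$ is at most $cT^{i-1/2}$. Summing over the last $L$ columns gives
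\begin{equation}\label{eq:hA}
h(\bA_\cS|\bA_{\cS^c})\ge-\tfrac D2\log T-c .
\end{equation}

Let $\ell=\lceil\|\bA\|_F+\|\bA^{-1}\|_F+\sqrt T\|\bA^H\bA-\bI\|_F\rceil$. The three terms have second moments $K$, $TK/n$, and $K^2$, so $\E\ell\le c$. Let the label $\mathcal L$ consist of $\ell$ and the cube containing $\bA$ in a grid of mesh $1/(4K\ell)$. Then $H(\mathcal L)\le c+c\E\log\ell\le c$.

Consider the matrices in the closed cube that agree with $\bA$ outside $\cS$ and for which the sum defining $\ell$ is at most $\ell$. They form a compact set containing $\bA$. With $\by_m$ the columns of $\bY_0$, choose $\hat\bA$ in this set to minimize
\[
\big\|(\by_m\by_m^H-\nu\bI)_m-\hat\bA\bDe\hat\bA^H\big\|_\Omega .
\]
Put $\bN_m=\by_m\by_m^H-\nu\bI-\bA\bDe_m\bA^H$. This is $\bA\bF_m\bA^H$ plus a term which, given $(\bA,\bZ)$, is centered and independent across $m$. For $\bw\in\mathbb R^M$, therefore,
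\begin{equation}\label{eq:var}
\E\Big\{\Big\|\sum_mw_m\bN_m\Big\|_F^2\,\Big|\,\bA\Big\}\le c\ell^4\,\bw^T(\bI+\bOm)\bw .
\end{equation}
All candidates $\hat\bA\bDe\hat\bA^H$ lie in the space of sequences whose entries, as functions of $m$, belong to the span of $\bd_1,\dots,\bd_K$. Hence $\|\hat\bA\bDe\hat\bA^H-\bA\bDe\bA^H\|_\Omega$ is at most twice the norm of the projection of $\bN$ onto that space. Take a real basis $(\bv_i)$ of the span that is orthonormal for $(\bI+\bOm)^{-1}$, and apply \eqref{eq:var} to each $\bw=(\bI+\bOm)^{-1}\bv_i$. This gives
\[
\E\{\|\hat\bA\bDe\hat\bA^H-\bA\bDe\bA^H\|_\Omega^2\mid\bA\}\le c\ell^4 .
\]

The matrix $\bB=\hat\bA^{-1}\bA$ lies in $\bI+\mathcal E$. It satisfies $\|\bB-\bI\|_F\le1/2$ and $\sqrt T\|\bB\bB^H-\bI\|_F\le2\ell^3$. By Lemma~\ref{lem:cayley}, $\bB=\bB(\bE)$ with $\E\{q(\bE)\mid\mathcal L\}\le c\ell^8$. The map $\bE\mapsto(\hat\bA\bB(\bE))_\cS$ has Jacobian at most $c\ell^{2KL}$. The Gaussian maximum-entropy bound thus yields
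\[
h(\bA_\cS|\bY_0,\bA_{\cS^c},\mathcal L)\le\log\vol\{q\le1\}+c+c\E\log\ell\le-\tfrac D2\log T-\Gamma(\cS)+c .
\]
Subtracting this and $H(\mathcal L)$ from \eqref{eq:hA} proves the lower bound.

\emph{Upper bound.} We first remove the noise. Let $\bG$ be an independent standard Gaussian $K\times K$ matrix, and put $\bA'=\bA+\sqrt\epsilon\,\bG$. Then $\bY_0$ is the sum of $\bA'\bar\bU$ and $\sqrt\nu\,\bW_0-\sqrt\epsilon\,\bG\bar\bU$. Reveal $\bG$ and both summands. The second summand adds at most $\epsilon\E\|\bG\bar\bU\|_F^2/\nu\le K^2$ nats. The first depends on $(\bA,\bG)$ only through $\bA'$. Hence
\begin{equation}\label{eq:noiseless}
I(\bA_\cS;\bY_0|\bA_{\cS^c})\le I(\bA'_\cS;\bA'\bar\bU|\bA'_{\cS^c})+K^2 .
\end{equation}

Take $t$ from Lemma~\ref{lem:local}. Let $\bE$ be uniform on $\{q\le t^2\}$ and independent of everything else. Put $\bB=\bB(\bE)$ and $\bA''=\bA'\bB^{-1}$, so that $\bA''_{\cS^c}=\bA'_{\cS^c}$. Given $\bA''$, the pair $(\bA',\bA'\bar\bU)$ is equivalent to $(\bB,\bB\bar\bU)$. Revealing $\bA''$ and applying Lemma~\ref{lem:local} therefore gives
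\begin{equation}\label{eq:dither}
I(\bA'_\cS;\bA'\bar\bU|\bA'_{\cS^c})\le h(\bA''_\cS|\bA''_{\cS^c})-h(\bA''_\cS|\bA')+c .
\end{equation}
By Lemma~\ref{lem:cayley} and $2KL\log(1/t)\le\Gap+c$,
\begin{equation}\label{eq:h2}
h(\bA''_\cS|\bA')\ge-\tfrac D2\log T-\Gamma(\cS)-\Gap+L\,\E\log|\det\bA'|^2-c .
\end{equation}
To bound the determinant, fix $\bA$ and take it diagonal with entries $\sigma_i\ge0$, by the invariance of $\bG$. Since $\log|\det|$ is subharmonic in each entry, setting the off-diagonal entries of $\bG$ to zero cannot increase its mean. For a standard Gaussian $g$, we have $\E\log|\sigma+\sqrt\epsilon g|^2=\E\log\max\{\sigma^2,\epsilon|g|^2\}$. Thus
\begin{equation}\label{eq:det}
\E\log|\det\bA'|^2\ge\E\log\det(\bP+\epsilon\bI)-c .
\end{equation}

Finally, put $\bP''=\bA''^H\bA''$. For any fixed $\bA''_{\cS^c}$ and $x>0$,
\[
\vol\{\bA''_\cS:\|\bP''-\bI\|_F\le x\}\le cx^D .
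\]
Indeed, for $x\le1/2$, the $i$th column has a projection of norm at most $cx$ onto its predecessors and a squared norm within $x$ of one. It thus ranges over a volume at most $cx^{2i-1}$. For $x>1/2$, we have $\|\bA''_\cS\|_F^2\le cx$, and $KL\le D$.

It follows that $(1+\sqrt T\|\bP''-\bI\|_F)^{-D-1}$ has integral at most $cT^{-D/2}$ over $\bA''_\cS$. Using it as a test density gives
\begin{equation}\label{eq:h1}
h(\bA''_\cS|\bA''_{\cS^c})\le-\tfrac D2\log T+c\,\E\varphi(\bP'').
\end{equation}
Since $T\epsilon\le\chi$ and $\|\bB\bB^H-\bI\|_F\le c/\sqrt T$, we have
\[
\sqrt T\|\bP''-\bI\|_F\le c(1+\sqrt T\|\bP-\bI\|_F)(1+\|\bG\|_F^2).
\]
Hence $\E\varphi(\bP'')\le c\E\varphi(\bP)$. Combining \eqref{eq:noiseless}--\eqref{eq:h1} proves \eqref{eq:coordup}.
\end{proof}

\subsection{Proof of Theorems~\ref{th:ach} and~\ref{th:conv} and Corollary~\ref{cor:cap}}\label{app:main}
\emph{Achievability.} For standard Gaussian $\bX$, \eqref{eq:chain} and Lemmas~\ref{lem:sub} and~\ref{lem:coord} give $I(\bX_\cS;\bY|\bX_{\cS^c})\ge\sF(\cS)-c$. The multiple-access coding theorem \cite{egk} achieves the polymatroid defined by these mutual informations. Its largest sum rate is $I(\bX;\bY)$. This proves Theorem~\ref{th:ach}.

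\emph{Reduction to isotropic inputs.} Let a tuple be achievable. By Fano's inequality, there are a finite time-sharing variable $V$ and inputs, independent given $V$, with $\E\|\bx_k\|^2\le T$ and
\[
r(\cS)\le I(\bX_\cS;\bY,\bX_{\cS^c}|V)+1\qquad\text{for all }\cS .
\]
Replace $\bX$ by $\sqrt{1-\varsigma}\,\bX+\sqrt\varsigma\,\bG$, with $\bG$ standard Gaussian. The new input has full rank. By lower semicontinuity of mutual information, this costs at most one nat for small $\varsigma>0$.

Next, multiply $\bX$ by a uniform unitary matrix and include that matrix in $V$. The mutual informations do not change. Since $\bY$ depends on $V$ only through $\bX$, dropping $V$ from $I(\bX_\cS;\bY|\bX_{\cS^c},V)$ cannot decrease it. Thus $r(\cS)\le I(\bX_\cS;\bY|\bX_{\cS^c})+2$ for one isotropic $\bX$ and all $\cS$.

\emph{The cost of deviating from $\bP=\bI$.} Put $\bG=\bU\bU^H$ and $\bH=\bG(\bI+\bG)^{-1}$. Then $\det(\bI+\bP\bG)=\det(\bI+\bG)\det(\bI+\bN)$, where $\bN=\bH^{1/2}(\bP-\bI)\bH^{1/2}$. Define
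\[
\Lambda(\bP)=\E_\bU\{\tr\bN-\log\det(\bI+\bN)\}\ge0,\qquad \bar\Lambda=\E\Lambda(\bP).
\]
The law of $\bU$ is invariant under a phase rotation of each row, so $\E\bH$ is diagonal. Since $\E[\bP]_{kk}\le1$, we get $\E\tr\bN\le0$. The same argument applies to $\bU_\cS$. Hence
\begin{equation}\label{eq:tangent}
\E\log\det(\bI+\bP\bG)\le\Cc(\cK)-\bar\Lambda,\qquad
\E\log\det(\bI+\bP_{\cS\cS}\bU_\cS\bU_\cS^H)\le\Cc(\cS).
\end{equation}

By \eqref{eq:inv}, $\bH\succeq\bI/c$ with probability at least $1/2$. Since $x-\log(1+x)\ge\min\{x^2,|x|\}/4$ for $x>-1$, it follows that $c\Lambda(\bP)\ge\min\{\|\bP-\bI\|_F^2,\|\bP-\bI\|_F\}$. Therefore $\sqrt T\|\bP-\bI\|_F\le1+cT\Lambda(\bP)$, and Jensen's inequality gives
\begin{equation}\label{eq:phi}
\E\varphi(\bP)\le c+\log(1+T\bar\Lambda).
\end{equation}

Also, $\tr\bN\ge-K$ and $\det(\bI+\bN)\le\det(\bP+\bG^{-1})$. By \eqref{eq:inv} and Jensen's inequality, $\Lambda(\bP)\ge-K-\log\det(\bP+cT\epsilon\bI)$. Replacing $cT\epsilon$ by $\epsilon$ changes this log-determinant by at most $c$ if $\|\bP-\bI\|_F\le1/2$. Otherwise it changes it by at most $K\log(cT)\le c\varphi(\bP)$. Thus
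\begin{equation}\label{eq:logdet}
-\E\log\det(\bP+\epsilon\bI)\le\bar\Lambda+c\E\varphi(\bP).
\end{equation}

\emph{The converse.} Insert \eqref{eq:subup}, \eqref{eq:coordup}, \eqref{eq:tangent}, and \eqref{eq:logdet} in \eqref{eq:chain}. We obtain
\begin{align}
r(\cK)&\le\sF(\cK)+\Gap-(T-2K)\bar\Lambda+c\E\varphi(\bP),\label{eq:fin1}\\
r(\cS)&\le\sF(\cS)+\Gap+K\bar\Lambda+c\E\varphi(\bP).\label{eq:fin2}
\end{align}
If $T=2K$, then $\E\tr\bP\le K$ gives $\E\varphi(\bP)\le c$, and \eqref{eq:conv} follows.

If $T>2K$, then $T-2K\ge T/(2K+1)$. By \eqref{eq:phi} and \eqref{eq:fin1},
\[
r(\cK)\le\sF(\cK)+\Gap+c-\frac{T\bar\Lambda}{2(2K+1)} .
\]
This proves \eqref{eq:conv} and shows that $T\bar\Lambda\le c(1+\varpi)$. Inserting this bound in \eqref{eq:phi} and \eqref{eq:fin2} proves \eqref{eq:convS}.

\emph{The corollary.} Under its hypotheses, $\Gap\le c$. The two theorems then give \eqref{eq:cap} and the last assertion. For standard Gaussian $\bX$, we have $\E\varphi(\bP)\le c$ and $-\E\log\det\bP\le\E\tr\bP^{-1}\le2K$. Lemmas~\ref{lem:sub} and~\ref{lem:coord} and \eqref{eq:tangent} therefore give $I(\bX_\cS;\bY|\bX_{\cS^c})=\sF(\cS)+O(1)$ for every $\cS$. The corner points of this polymatroid are the rates \eqref{eq:user}. \hfill$\square$

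\end{document}
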